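\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{A short proof for rainbow Hamilton cycles in hypergraph systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq3$ and $\gamma>0$, and let $H_1,\ldots,H_n$ be $k$-graphs on a common set of $n$ vertices, where $n$ is large. Tang, Wang, Wang and Yan proved that if $\delta_{k-2}(H_i)\geq(5/9+\gamma)\binom n2$ for all $i$, then some tight Hamilton cycle uses one edge from each $H_i$. We give a short, self-contained proof. It needs no regularity lemma and no fractional matchings: the almost cover is found greedily, and each absorber takes in one vertex and one color. The theorem for a single $k$-graph, due to Lang and Sanhueza-Matamala and to Polcyn, Reiher, R\"odl and Sch\"ulke, is not assumed and is reproved as a special case.
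\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem \cite{Dirac}, a graph on $n\geq3$ vertices is Hamiltonian if its minimum degree is at least $n/2$. This paper concerns a common extension of that theorem to hypergraphs and to the rainbow setting.

\subsection{Hamilton cycles in hypergraphs}
The \emph{degree} of a vertex set in a $k$-uniform hypergraph ($k$-graph) $H$ is the number of edges containing it, and $\delta_d(H)$ is the least degree of a $d$-set. A \emph{tight cycle} is a cyclic sequence of distinct vertices in which any $k$ consecutive vertices form an edge. It is \emph{Hamilton} if it contains all vertices. All cycles, paths and walks in $k$-graphs are tight in this paper.

Degree conditions for such cycles were first studied by Katona and Kierstead \cite{KK}. R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS06,RRS08} showed that $\delta_{k-1}(H)\geq(1/2+o(1))n$ forces a Hamilton cycle. For the $(k-2)$-degree, the case $k=3$ was settled by Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS}, and the case $k=4$ by Polcyn, Reiher, R\"odl, Ruci\'nski, Schacht and Sch\"ulke \cite{PRRRSS}. The general case is due to Lang and Sanhueza-Matamala \cite{LS22} and, independently, to Polcyn, Reiher, R\"odl and Sch\"ulke \cite{PRRS}.

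\begin{theorem}[\cite{LS22,PRRS}]\label{single}
For $k\geq3$, $\gamma>0$ and large $n$, every $n$-vertex $k$-graph $H$ with $\delta_{k-2}(H)\geq(5/9+\gamma)\binom n2$ has a Hamilton cycle.
\end{theorem}

Han and Zhao \cite{HZ} showed that $5/9$ cannot be lowered. The proof in \cite{LS22} rests on hypergraph regularity, and the one in \cite{PRRS} on absorption with a recursive notion of connectable tuples. Lang and Sanhueza-Matamala \cite{LS24} later derived Theorem \ref{single} from a general theory of blow-up covers, without regularity or absorption. See \cite{LSV,LWZZ} for recent work on other degrees.

\subsection{Rainbow cycles in hypergraph systems}
A \emph{$k$-graph system} is a family $\mathbf H=\{H_i\}_{i\in[n]}$ of $k$-graphs, possibly with repetitions, on one $n$-set $V$. A $k$-graph $F$ on a subset of $V$ is \emph{rainbow with color set} $D\subseteq[n]$ if there is a bijection $\varphi\colon E(F)\to D$ with $e\in H_{\varphi(e)}$ for all $e$.

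The rainbow version of Dirac's theorem was proved asymptotically by Cheng, Wang and Zhao \cite{CWZ} and exactly by Joos and Kim \cite{JK}. Cheng, Han, Wang, Wang and Yang \cite{CHWWY} treated the $(k-1)$-degree. Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia \cite{GHMPS} gave a general method for such results, which left open the vertex degree in $3$-graphs. Tang, Wang, Wang and Yan \cite{TWWY} solved that problem by extending the regularity-based framework of \cite{LS22}. We give a new proof of their theorem.

\begin{theorem}[\cite{TWWY}]\label{main}
For all $k\geq3$ and $\gamma>0$ there is $n_0$ such that every $k$-graph system $\mathbf H=\{H_i\}_{i\in[n]}$ on $n\geq n_0$ vertices with $\delta_{k-2}(H_i)\geq(5/9+\gamma)\binom n2$ for all $i\in[n]$ has a rainbow Hamilton cycle.
\end{theorem}

Taking all $H_i$ equal gives Theorem \ref{single}. The only results we use without proof are the inequalities of Jensen, Markov and McDiarmid.

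\subsection{Notation and preliminaries}
We call the elements of $V$ \emph{points} and those of $[n]$ \emph{colors}, and regard the two sets as disjoint. For a $k$-graph $F$ and a $(k-2)$-set $S$, the \emph{link} $L_F(S)$ is the graph on $V(F)$ whose edges are the pairs $ab$ with $S\cup\{a,b\}\in F$. We write $L_c(S)$ for $L_{H_c}(S)$. A \emph{walk} in $F$ is a sequence of vertices in which any $k$ consecutive terms form an edge, and a \emph{path} is a walk without repeated vertices. Juxtaposition of sequences means concatenation. An \emph{ordered edge} is a $k$-tuple whose entries form an edge.

Throughout, $\mathbf H$ is as in Theorem \ref{main}. We may assume that $\gamma\leq4/9$. Put $\eps=\gamma/10$ and choose constants from right to left so that
\[
1/n\ll1/M\ll\mu\ll1/m\ll1/s\ll\eps,1/k .
\]
Here $M,m,s$ are integers, and $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and all constants chosen before $y$. Put $r=(s+2k)^k$. The degree condition gives
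\begin{equation}\label{density}
2e(L_c(S))\geq(5/9+6\eps)n^2\qquad\text{for every color $c$ and every $(k-2)$-set $S$.}
\end{equation}

\begin{definition}[Heavy edges]
For $c\in[n]$, let $G_c$ be the $k$-graph on $V$ formed by those edges of $H_c$ which contain a $(k-1)$-set of degree at least $(1/3+\eps)n$ in $H_c$.
\end{definition}

\begin{proposition}[McDiarmid's inequality \cite{McD}]\label{mcd}
Let $X$ be a function of $p$ independent random variables, and suppose that changing one of them changes $X$ by at most $b$. Then $\Pr(X\leq\mathbb EX-\lambda)\leq\exp(-2\lambda^2/(pb^2))$ for all $\lambda>0$.
\end{proposition}

\subsection{Organisation of the paper}
Section \ref{sec:chains} finds walks in small $k$-graphs with dense links, and Section \ref{sec:tools} turns such walks into rainbow paths. In Section \ref{sec:main} we deduce Theorem \ref{main} from an Almost Cover Lemma, a Connecting Lemma and an Absorption Lemma. These are proved in Sections \ref{sec:cover} and \ref{sec:absorb}.

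Several ideas come from earlier work. The overall plan is the absorption method of \cite{RRS06}. The largest components of the links, and the edges they share, were used in \cite{CM,RRRSS,LS22}. Section \ref{sec:chains} is a condensed form of the vicinity arguments of \cite{LS22,TWWY}. Sets of degree at least $n/3$ play a role in \cite{PRRRSS,PRRS}. Finding a structure in a random sample of constant size and then blowing it up by a theorem of Erd\H os \cite{Erdos} is the approach of Lang \cite{Lang} and of \cite{LS24}. As in \cite{TWWY}, colors are treated like additional vertices.

The saving comes from two steps which, to our knowledge, are new in this setting. First, we cover almost all points greedily. We split $V$ into random blocks and always pair a depleted block with a sufficiently full one. This replaces regularity and matching theory. Second, our absorber is a path that can be rearranged to include one more point and one more color, whereas those in \cite{PRRS,TWWY} take $k$ points at a time. It uses the aperiodicity idea of \cite{LS22} locally, so no divisibility conditions arise in the rest of the proof.

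\section{From links to chains}\label{sec:chains}

Call a graph $L$ on $N$ vertices \emph{dense} if $2e(L)>5N^2/9$.

\begin{lemma}\label{giant}
Let $L$ and $L'$ be dense graphs on the same $N$ vertices.
\begin{itemize}
\item[(i)] $L$ has a component with more than $2N/3$ vertices, called its \emph{giant}. In particular, all vertices outside the giant have degree less than $N/3$.
\item[(ii)] The giant of $L$ is not bipartite.
\item[(iii)] The giants of $L$ and $L'$ share an edge.
\end{itemize}
\end{lemma}

\begin{definition}[Central edges and chains]
A $k$-graph $F$ is \emph{dense} if all links $L_F(S)$ of $(k-2)$-sets are dense. An edge of a dense $k$-graph $F$ is \emph{central} if it can be written as $S\cup\{a,b\}$ with $ab$ in the giant of $L_F(S)$. A \emph{chain} is a sequence $e_1,\ldots,e_p$ of ordered edges in which consecutive terms differ in at most one coordinate.
\end{definition}

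We identify a chain with the sequence $e_1\cdots e_p$ of $kp$ vertices. This is a walk, because any $k$ consecutive terms of $e_ie_{i+1}$ are a cyclic shift of $e_i$ or of $e_{i+1}$.

\begin{lemma}\label{chain}
Let $F$ and $F'$ be dense $k$-graphs on the same $N$ vertices.
\begin{itemize}
\item[(i)] Every edge of $F$ containing a $(k-1)$-set of degree at least $N/3$ is central.
\item[(ii)] For every $p\geq N^k$, any two ordered central edges of $F$ are the first and last terms of a chain with exactly $p$ terms.
\item[(iii)] Some edge is central in both $F$ and $F'$.
\end{itemize}
\end{lemma}

\subsection{The proof of Lemma \ref{giant}}
(i) Let the largest component have $xN$ vertices. The average degree shows that $x>5/9$. If $x\leq2/3$, then $2e(L)\leq(x^2+(1-x)^2)N^2\leq5N^2/9$, a contradiction.

(ii) If the giant were bipartite, its average degree would be at most $N/2$. All other degrees are below $N/3$, so $L$ would not be dense.

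(iii) Suppose that the giants share no edge, and let $U,U'$ be their vertex sets. Put $P=U\setminus U'$ and $Q=U'\setminus U$, with $|P|=pN$ and $|Q|=qN$. Then $p,q<1/3$. We bound the sum of $\deg_L(v)+\deg_{L'}(v)$ over all $v$.

A vertex in $U\cap U'$ has disjoint neighborhoods in $L$ and $L'$, and a vertex outside $U\cup U'$ has both degrees below $N/3$. So each vertex outside $P\cup Q$ contributes at most $N$. The $L'$-degrees in $P$ and the $L$-degrees in $Q$ add up to at most $(p+q)N^2/3$. No pair in $P\times Q$ is an edge of both graphs, since it would lie in both giants. Hence the $L$-degrees in $P$ and the $L'$-degrees in $Q$ add up to at most $(p+q-pq)N^2$. Altogether,
\[
\frac{2e(L)+2e(L')}{N^2}\leq1+\frac{p+q}3-pq=\frac{10}9-\Big(\frac13-p\Big)\Big(\frac13-q\Big)\leq\frac{10}9,
\]
which is a contradiction.\qed

\subsection{The proof of Lemma \ref{chain}}
Let $T\cup\{b\}$ be an edge, where $T$ is a $(k-1)$-set of degree at least $N/3$. By Lemma \ref{giant}(i),
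\begin{equation}\label{star}
\text{$ab$ lies in the giant of $L_F(T\setminus\{a\})$ for every $a\in T$.}
\end{equation}
This proves (i). Part (iii) follows from Lemma \ref{giant}(iii) applied to $L_F(S)$ and $L_{F'}(S)$ for any $S$.

For (ii), call two ordered edges \emph{equivalent} if a chain joins them. Keeping $S$ fixed and changing one vertex at a time, we can move from an edge $S\cup\{a,b\}$ to $S\cup\{a',b'\}$ whenever $ab$ and $a'b'$ lie in the giant of $L_F(S)$. If $S$ and $S'$ differ in one vertex, their giants share an edge $ab$, and we can move from $S\cup\{a,b\}$ to $S'\cup\{a,b\}$ in one step. Hence each ordered central edge is equivalent to some ordering of any prescribed central edge.

It remains to find a central edge all of whose orderings are equivalent. As the links are dense, there is an edge $e=T\cup\{b\}$ as in \eqref{star}. Fix $a\in T$ and any ordering of $e$. The giant of $L_F(T\setminus\{a\})$ is connected and not bipartite, so it has a closed walk of odd length through $b$. It therefore has a walk $z_0z_1\cdots z_{2j+1}$ with $z_0=z_{2j+1}=a$ and $z_1=z_{2j}=b$. In the ordering of $e$, replace $z_0$ by $z_2$, then $z_1$ by $z_3$, and so on. This is a chain whose net effect is to swap $a$ and $b$. These swaps, for $a\in T$, generate all permutations of $e$.

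Thus any two ordered central edges are equivalent. A shortest chain between them has at most $N^k$ terms, and we lengthen it by repeating a term.\qed

\section{Tools}\label{sec:tools}

\subsection{Blow-ups}
We need the following form of a theorem of Erd\H os \cite{Erdos}, with its usual proof.

\begin{lemma}\label{blowup}
Let $\delta>0$ and $p,q\in\mathbb N$, and let $X_1,\ldots,X_p$ be finite sets which are sufficiently large in terms of $\delta,p,q$. Let $E\subseteq X_1\times\cdots\times X_p$ have density at least $\delta$. For each $i$, let $Y_i$ be a list of $q$ uniformly random elements of $X_i$, all choices being independent. With probability at least $\delta^{q^p}/2$, the $pq$ chosen elements are distinct and $Y_1\times\cdots\times Y_p\subseteq E$.
\end{lemma}

\begin{proof}
Let $E'$ be the set of those $(Y_1,x_2,\ldots,x_p)\in X_1^q\times X_2\times\cdots\times X_p$ for which $(y,x_2,\ldots,x_p)\in E$ for all $y$ in $Y_1$. By Jensen's inequality, $E'$ has density at least $\delta^q$. Repeating this for the other coordinates gives $\Pr(Y_1\times\cdots\times Y_p\subseteq E)\geq\delta^{q^p}$. Two chosen elements coincide with probability at most $(pq)^2/\min_i|X_i|\leq\delta^{q^p}/2$.
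\end{proof}

Consider a tuple $(c,c',z_1,\ldots,z_N)$ of two colors and $N\leq s+2k$ distinct points. Its \emph{pattern} records, for each $k$-set $I\subseteq[N]$, whether $\{z_i:i\in I\}$ lies in $H_c$ and whether it lies in $H_{c'}$. For given $N$ there are at most $4^r$ patterns.

Suppose that $C,C',Y_1,\ldots,Y_N$ are disjoint sets, and that all tuples in their product have the same pattern as $(c,c',z_1,\ldots,z_N)$. Let $W$ be a walk in $H_c\cup H_{c'}$ on the points $z_1,\ldots,z_N$. A \emph{lift} of $W$ is obtained by replacing, for each $i$, the occurrences of $z_i$ by distinct points of $Y_i$. A lift is a path. Each edge of $W$ that lies in $H_c$ becomes an edge that lies in $H_d$ for every $d\in C$, and likewise for $c'$ and $C'$.

\subsection{Random samples}
Let $c,c'$ be colors and let $R$ be a set of at most $2k$ points. A tuple $\bu=(u_1,\ldots,u_s)$ of distinct points outside $R$ is \emph{good for} $(c,c',R)$ if the following hold for both $d\in\{c,c'\}$ and every set $U$ with $\bu\subseteq U\subseteq R\cup\bu$.
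\begin{itemize}
\item[(S1)] $L_d(S)[U]$ is dense for every $(k-2)$-set $S\subseteq R\cup\bu$. In particular, $H_d[U]$ is dense.
\item[(S2)] Every edge of $G_d$ contained in $R\cap U$ is central in $H_d[U]$.
\end{itemize}

\begin{lemma}\label{sample}
Let $Z\subseteq V$ with $|Z|\leq\eps n/2$. A uniformly random $\bu\in(V\setminus Z)^s$ is good for $(c,c',R)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put $N=s+2k$, so that $|U|\leq N$. Fix $d$, and let $S$ consist of $k-2$ specified members of the list $R,u_1,\ldots,u_s$. Condition on these members being given distinct points. Let $X$ count the ordered pairs $(i,j)$ of remaining indices with $u_iu_j\in L_d(S)$. By \eqref{density}, a pair with $i\neq j$ is counted with probability at least $5/9+5\eps$. Hence
\[
\mathbb EX\geq(5/9+5\eps)(s-k)^2\geq5N^2/9+\eps s^2 .
\]
Changing one $u_i$ changes $X$ by at most $2s$. By Proposition \ref{mcd}, $\Pr(X\leq5N^2/9)\leq e^{-\eps^2s/2}$.

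Next, let $T\subseteq R$ be a $(k-1)$-set of degree at least $(1/3+\eps)n$ in $H_d$. The number of $i$ with $T\cup\{u_i\}\in H_d$ has mean at least $(1/3+\eps/2)s\geq N/3+\eps s/4$. So it is less than $N/3$ with probability at most $e^{-\eps^2s/8}$.

There are at most $4N^k$ bad events of these two kinds. The probability that the $u_i$ are not distinct or meet $R$ is $O(1/n)$. Thus with probability at least $1-4N^ke^{-\eps^2s/8}-O(1/n)\geq1/2$ none of this happens. Then (S1) holds, and (S2) follows from Lemma \ref{chain}(i).
\end{proof}

\section{The main lemmas}\label{sec:main}

The cycle is assembled from complete partite hypergraphs, and from paths whose ends can be chosen freely inside them.

\begin{definition}[Box]
A \emph{box of order $q$} consists of a set $C$ of $kq$ colors and disjoint sets $X_1,\ldots,X_k$ of $q$ points each, such that every tuple in $X_1\times\cdots\times X_k$ is an ordered edge of $G_c$ for every $c\in C$. These tuples are the \emph{rows} of the box.
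\end{definition}

\begin{definition}[Piece]
A \emph{piece} $(K,P,K',D)$ consists of two boxes $K,K'$ of order $m$, a sequence $P$ of points and a set $D$ of colors. No point or color may occur twice among them, and $fPg$ must be a rainbow path with color set $D$ for all rows $f$ of $K$ and $g$ of $K'$.

The piece \emph{absorbs} $(v,c)\in V\times[n]$ if it contains neither $v$ nor $c$, and $(K,P',K',D\cup\{c\})$ is a piece for some ordering $P'$ of $v$ together with the points of $P$.
\end{definition}

Boxes and pieces are \emph{disjoint} if they share no point and no color. Since $|D|=|P|+k+1$, a piece has exactly $k+1$ more colors than points.

\begin{lemma}[Almost Cover Lemma]\label{cover}
Let $V'\subseteq V$ and $C'\subseteq[n]$ with $|V'|=|C'|\geq(1-\eps/4)n$. There are disjoint boxes of order $M$, with points in $V'$ and colors in $C'$, which cover all but at most $\mu^2n/2$ points of $V'$.
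\end{lemma}

\begin{lemma}[Connecting Lemma]\label{connect}
Let $K,K'$ be disjoint boxes of order $m$, and let $Z\subseteq V$ with $|Z|\leq\eps n/2$. There is a rainbow path on $2kr$ points which starts with a row of $K$ and ends with a row of $K'$. It uses only colors of $K$ and $K'$, and each of its points lies in $K$, in $K'$ or outside $Z$.
\end{lemma}

\begin{lemma}[Absorption Lemma]\label{absorb}
There is a family $\mathcal A$ of at most $\mu n$ disjoint pieces, each with at most $3km$ points, such that every pair $(v,c)\in V\times[n]$ is absorbed by at least $\mu^2n$ members of $\mathcal A$.
\end{lemma}

\begin{proof}[The proof of Theorem \ref{main}]
We call the paths given by Lemma \ref{connect} \emph{connectors}. Suppose that $(K_1,P_1,K_1',D_1)$ and $(K_2,P_2,K_2',D_2)$ are disjoint pieces, and that $Q$ is a connector from $K_1'$ to $K_2$ which avoids $K_1,P_1,P_2,K_2'$. Then $(K_1,P_1QP_2,K_2',D)$ is a piece. Here the first and last edges of $Q$ take their colors from $D_1$ and $D_2$, and $D$ consists of $D_1\cup D_2$ and the colors of the other edges of $Q$. We say that the two pieces have been \emph{joined}. Points and colors of $K_1'$ and $K_2$ that do not belong to the new piece are free for later use.

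\textbf{Step 1.} Take $\mathcal A$ from Lemma \ref{absorb}, and join its members one after another into a single piece $A=(K_0,P_0,K_0',D_0)$. Each time, let $Z$ consist of the points of all members of $\mathcal A$ and of all earlier connectors. Both $Z$ and $A$ have at most $(3km+2kr)\mu n\leq\eps n/5$ points.

\textbf{Step 2.} Let $C'$ be the set of colors outside $A$, and let $V'$ consist of all but $k+1$ of the points outside $A$. Then $|V'|=|C'|\geq(1-\eps/4)n$. Lemma \ref{cover} gives boxes $B_1,\ldots,B_t$ of order $M$, where $t\leq n/M$. In each $B_i$ choose two disjoint boxes $K_i,K_i'$ of order $m$.

For $i=0,\ldots,t$ in turn, take a connector $Q_i$ from $K_i'$ to $K_{i+1}$, where $K_{t+1}=K_0$. Let $Z$ consist of the points of $A$, of all $K_j$ and $K_j'$, and of the earlier connectors. This is allowed, since $|Z|\leq\eps n/5+(t+1)(2km+2kr)\leq\eps n/2$.

\textbf{Step 3.} For $i\in[t]$, take $M-2m-2$ disjoint rows of $B_i$ outside $K_i$ and $K_i'$. Discard those which meet a connector, and concatenate the rest into a sequence $P_i$. As $|P_i|+k+1\leq k(M-2m)$, we can choose a set $D_i$ of $|P_i|+k+1$ colors of $B_i$ outside $K_i$ and $K_i'$. Then $(K_i,P_i,K_i',D_i)$ is a piece. Coloring the connectors as in a join, we obtain a rainbow cycle
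\[
P_0Q_0P_1Q_1\cdots P_tQ_t .
\]
Since $1/M\ll\mu,1/m$, the number of points that it misses is at most
\[
\mu^2n/2+(k+1)+(t+1)(2km+2k+2k^2r)\leq\mu^2n .
\]

\textbf{Step 4.} A cycle has as many edges as points, so the missing points and colors can be matched into at most $\mu^2n$ pairs $(v,c)$. Assign to each pair its own piece $(K,P,K',D)\in\mathcal A$ that absorbs it. The cycle contains a path $fPg$ with color set $D$, where $f$ and $g$ are rows of $K$ and $K'$. These paths are disjoint for different members of $\mathcal A$. Replacing each of them by $fP'g$, with color set $D\cup\{c\}$, gives a rainbow Hamilton cycle.
\end{proof}

\section{Almost covering}\label{sec:cover}

\subsection{Degrees in the links}
The almost cover rests on the following bound for the degree sequences of the links of $G_c$.

\begin{lemma}\label{degrees}
Let $c$ be a color, $S$ a $(k-2)$-set and $\rho\in[0,1/3]$. At least $(2/3-\rho+\eps)n$ points have degree at least $(\rho+\eps)n$ in $L_{G_c}(S)$.
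\end{lemma}

\begin{proof}
Otherwise there is a set $X$ of $\xi n=\lfloor(1/3+\rho-\eps)n\rfloor$ points whose degrees in $L_{G_c}(S)$ are less than $(\rho+\eps)n$. Note that $1/3+\rho-2\eps\leq\xi\leq2/3-\eps$.

Put $L=L_c(S)$, and call a point \emph{heavy} if its degree in $L$ is at least $(1/3+\eps)n$. Every edge of $L$ at a heavy point lies in $L_{G_c}(S)$. Hence $X$ has no heavy point, and at most $(\rho+\eps)\xi n^2$ edges of $L$ join $X$ to heavy points.

We add up the degrees in $L$. The points of $X$ contribute at most $(1/3+\eps)\xi n^2$. A point outside $X$ that is not heavy has degree at most $(1/3+\eps)n\leq(1-\xi)n$, and a heavy point has at most $(1-\xi)n$ neighbors outside $X$. Therefore
\begin{align*}
\frac{2e(L)}{n^2}&\leq\Big(\frac13+\rho+2\eps\Big)\xi+(1-\xi)^2\leq\xi^2+(1-\xi)^2+4\eps\xi\\
&=\frac59+2\Big(\frac13-\xi\Big)\Big(\frac23-\xi\Big)+4\eps\xi\leq\frac59+\frac{16}3\eps ,
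\end{align*}
contrary to \eqref{density}.
\end{proof}

\subsection{The proof of Lemma \ref{cover}}
Put $q=\lceil4/\mu^2\rceil$ and $h=kq$. Let $\mathcal F$ consist of the following sets, taken over all graphs $L_{G_c}(S)$: the neighborhood of each point and, for $0\leq i\leq n$, the set of points of degree at least $i$. Then $V\in\mathcal F$ and $|\mathcal F|\leq3n^k$.

Place each point of $V'$ independently and uniformly into one of $h^2$ blocks. By Proposition \ref{mcd} and the union bound, there is an outcome in which every $A\in\mathcal F$ has at least $|A\cap V'|/h^2-n^{2/3}$ points in every block. After discarding $O(n^{2/3})$ points, we obtain blocks $V_1,\ldots,V_{h^2}$ of a common size $w=(h+2)\ell$, where $M$ divides $\ell$. Since $|V\setminus V'|\leq\eps n/4$, we have
\begin{equation}\label{blocks}
|A\cap V_i|\geq(|A|/n-\eps/2)w\qquad\text{for all $A\in\mathcal F$ and all $i$.}
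\end{equation}

\begin{claim}\label{onebox}
Let $X_1,\ldots,X_k$ be subsets of $k$ different blocks and let $C$ be a set of colors, all of size at least $\ell$. If $|X_{k-1}|+|X_k|\geq4w/3$, then there is a box of order $M$ with colors in $C$ and with one part in each $X_i$.
\end{claim}

\begin{proof}
We may assume that $|X_k|\geq|X_{k-1}|$. Then $|X_k|=(1-\rho)w$ for some $\rho\in[0,1/3]$, and $|X_{k-1}|\geq(1/3+\rho)w$. Fix $c\in C$ and a set $S$ with one point in each of $X_1,\ldots,X_{k-2}$.

By Lemma \ref{degrees} and \eqref{blocks}, at least $(2/3-\rho+\eps/2)w$ points in the block of $X_{k-1}$ have degree at least $(\rho+\eps)n$ in $L_{G_c}(S)$. So at least $\eps w/2$ of them lie in $X_{k-1}$. By \eqref{blocks} again, each of these has at least $(\rho+\eps/2)w$ neighbors in the block of $X_k$, and hence at least $\eps w/2$ in $X_k$.

Thus the tuples $(c,x_1,\ldots,x_k)$ with $\{x_1,\ldots,x_k\}\in G_c$ have density at least $\eps^2/4$ in $C\times X_1\times\cdots\times X_k$. As $\ell$ is linear in $n$, Lemma \ref{blowup} applies with lists of length $kM$ and gives the box.
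\end{proof}

Partition $[h]$ into $k$-sets $I_1,\ldots,I_q$ so that $I_i$ contains $h+1-i$ and $h-2q+i$. Since $k\geq3$, these two numbers have sum $2h-2q+1\geq4h/3+1$.

We choose disjoint boxes in rounds $t=0,1,\ldots,h^2-h$. In round $t$, for each $i\in[q]$, we choose $\ell/M$ boxes of order $M$, each with one part in every block $V_{t+j}$ with $j\in I_i$. So round $t$ takes exactly $\ell$ points from each of $V_{t+1},\ldots,V_{t+h}$.

To see that this is possible, note that for $j\in[h]$ the block $V_{t+j}$ is used in at most $h-j+1$ of the rounds $0,\ldots,t$. It therefore has at least $(j+1)\ell$ unused points throughout round $t$. The two blocks given by the specified elements of $I_i$ together have at least $(4h/3+3)\ell\geq4w/3$ unused points. Moreover, $C'$ always has as many unused colors as $V'$ has unused points. Hence Claim \ref{onebox} supplies every box that we need.

At the end, the number of unused points in the blocks is
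\[
h^2(h+2)\ell-(h^2-h+1)h\ell\leq3h^2\ell\leq3n/h\leq\mu^2n/4 .
\]
Together with the discarded points, this is at most $\mu^2n/2$.\qed

\subsection{Connecting}

\begin{proof}[The proof of Lemma \ref{connect}]
Choose, independently and uniformly, a color $c$ and a row $\bx$ of $K$, a color $c'$ and a row $\bx'$ of $K'$, and $\bu\in(V\setminus Z)^s$. By Lemma \ref{sample}, $\bu$ is good for $(c,c',\bx\cup\bx')$ with probability at least $1/2$. So there is a set $E$ of such good outcomes $(c,c',\bx,\bx',\bu)$ which has density at least $4^{-r}/2$ and whose members all have the same pattern. Each of the $s+2k+2$ coordinates ranges over at least $m$ values, and $1/m\ll1/s$. By Lemma \ref{blowup}, $E$ contains a product of disjoint sets of size $2kr$.

Fix a member of $E$, and put $U=\bx\cup\bx'\cup\bu$. By (S1) and (S2), the $k$-graphs $H_c[U]$ and $H_{c'}[U]$ are dense, $\bx$ is central in the first, and $\bx'$ is central in the second. By Lemma \ref{chain}, some ordered edge $\by$ is central in both, and there are chains of $r$ terms from $\bx$ to $\by$ in $H_c[U]$ and from $\by$ to $\bx'$ in $H_{c'}[U]$. Together they form a walk with $2kr$ terms. Lift it to the product, and give its edges distinct colors from the corresponding color sets of the product. This is the required path.
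\end{proof}

\section{Absorption}\label{sec:absorb}

\subsection{Absorbing gadget}
The absorber comes from two ways of traversing a chain twice. Let $e_1,\ldots,e_r$ be a chain in a $k$-graph from $e_1=(w_1,\ldots,w_k)$ to its cyclic shift $e_r=(w_2,\ldots,w_k,w_1)$. Let $v$ be a vertex outside the chain such that $e^*=(v,w_2,\ldots,w_k)$ is also an ordered edge. Define
\begin{equation}\label{gadget}
\begin{aligned}
W&=e_1e_2\cdots e_{r-1}\;w_2\cdots w_k\;e_1e_2\cdots e_r,\\
W'&=e_1e^*\;e_2e_2\;e_3e_3\cdots e_re_r .
\end{aligned}
\end{equation}
The sequence $W$ consists of two copies of the chain, where the last vertex $w_1$ of the first copy is also the first vertex of the second. Any $k$ consecutive terms that do not lie in one copy are an ordering of $e_1$, so $W$ is a walk. The sequence $W'$ arises from the chain $e_1e_1e_2e_2\cdots e_re_r$ by changing one occurrence of $w_1$ to $v$. Any $k$ consecutive terms that include $v$ are an ordering of $e^*$, so $W'$ is a walk too.

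Both walks start with $e_1$ and end with $e_r$. Every vertex other than $v$ occurs equally often in $W$ and in $W'$, while $v$ occurs once in $W'$ and not in $W$.

Put $p_1=2km+5kr-1$ and $p_2=2km+5kr+k$, so that $p_1,p_2\leq3km$. We read a tuple in $V^{p_1}\times[n]^{p_2}$, in a fixed order, as a candidate for a piece $(K,P,K',D)$ with $|P|=5kr-1$.

\begin{lemma}\label{many}
There is $\beta>0$, depending only on $k,s,m$, such that for every $(v,c)\in V\times[n]$ a uniformly random tuple in $V^{p_1}\times[n]^{p_2}$ is a piece absorbing $(v,c)$ with probability at least $\beta$.
\end{lemma}

\begin{proof}
Choose $(d,\bx,\bu)\in[n]\times V^k\times V^s$ uniformly. By Lemma \ref{degrees} with $\rho=1/3$, with probability at least $1/10$ the tuple $\bx$ is an ordered edge of $G_d$, $v\notin\bx$ and $d\neq c$. Given this, $\bu$ is good for $(d,c,\bx\cup\{v\})$ with probability at least $1/2$, by Lemma \ref{sample}. So there is a set $E$ of such outcomes, of density at least $4^{-r}/20$, on which the pattern of $(d,c,\bx,\bu,v)$ is constant.

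Fix a member of $E$, and put $U=\bx\cup\bu$ and $F=H_d[U]$. By (S1) and (S2), $F$ is dense and $\bx$ is central in $F$. We need two more ordered central edges of $F$.
\begin{itemize}
\item As $H_c[U]$ is dense, Lemma \ref{chain}(iii) gives an ordered central edge $\by$ of $F$ which lies in $H_c$.
\item Take a $(k-2)$-set $S\subseteq U$ and $w_1\in S$, and put $S'=(S\setminus\{w_1\})\cup\{v\}$. By (S1) and Lemma \ref{giant}(iii), the giant of $L_F(S)$ shares an edge with $L_d(S')[U]$. Adding $S$ to this edge gives an ordered central edge $e_1=(w_1,\ldots,w_k)$ of $F$ with $\{v,w_2,\ldots,w_k\}\in H_d$.
\end{itemize}
By Lemma \ref{chain}(ii), $F$ has a chain $e_1,\ldots,e_r$ ending with $e_r=(w_2,\ldots,w_k,w_1)$. It also has chains $J_1$ from $\bx$ to $\by$, $J_2$ from $\by$ to $e_1$, and $J_3$ from $e_r$ to $\bx$, each with $r$ terms. With $W$ and $W'$ as in \eqref{gadget}, both
\[
\bx\,J_1J_2WJ_3\,\bx\qquad\text{and}\qquad\bx\,J_1J_2W'J_3\,\bx
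\]
are walks in $H_d$, and both contain the edge $\by$ of $H_c$.

Now apply Lemma \ref{blowup} to $E$ with lists of length $3km$. This gives a random list $C$ of colors and a random list $Y_z$ of points for each $z\in U$. With some probability $\beta=\beta(k,s,m)>0$, all entries are distinct and the product of the lists lies in $E$. We form a tuple $(K,P,K',D)$ as follows, always taking the first unused entries of a list.
\begin{itemize}
\item Each of $K$ and $K'$ takes $km$ colors from $C$ and $m$ points from $Y_z$ for each $z\in\bx$.
\item $P$ arises from $J_1J_2WJ_3$ by replacing each occurrence of each $z$ by a new entry of $Y_z$.
\item $D$ takes $5kr+k$ further colors from $C$.
\end{itemize}
The positions of these entries do not depend on the random lists. Hence the tuple is uniformly distributed in $V^{p_1}\times[n]^{p_2}$.

Suppose that the event of probability $\beta$ occurs. Then the lists avoid $v$ and $c$, and $K$ and $K'$ are boxes. For all rows $f$ of $K$ and $g$ of $K'$, the sequence $fPg$ is a lift of the first walk. Its $|D|$ edges lie in $H_{d'}$ for all $d'\in D$, so $(K,P,K',D)$ is a piece. By the equality of multiplicities in \eqref{gadget}, the points of $P$ together with $v$ can be ordered as a lift $P'$ of $J_1J_2W'J_3$, where $v$ is lifted to itself. The path $fP'g$ has $|D|+1$ edges. All of them lie in $H_{d'}$ for all $d'\in D$, and a lift of $\by$ also lies in $H_c$. Give that edge the color $c$, and the other edges the colors of $D$. Thus the piece absorbs $(v,c)$.
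\end{proof}

\subsection{The proof of Lemma \ref{absorb}}
By the choice of constants, $\mu\ll\beta$. Choose $t=\lfloor\mu n\rfloor$ tuples from $V^{p_1}\times[n]^{p_2}$ independently and uniformly. By Lemma \ref{many} and Proposition \ref{mcd}, with probability at least $1-n^2e^{-\beta^2t/2}>1/2$ every pair $(v,c)$ is absorbed by at least $\beta t/2$ of them.

The expected number of pairs of tuples that share a point or a color is at most
\[
\binom t2\frac{p_1^2+p_2^2}n\leq(3km)^2\mu t\leq\frac{\beta t}{16}.
\]
By Markov's inequality, there are at most $\beta t/8$ such pairs with probability at least $1/2$. Fix an outcome with both properties. Delete both members of every such pair, and delete all tuples that are not pieces. The remaining pieces are disjoint, and every $(v,c)$ is absorbed by at least $\beta t/4\geq\mu^2n$ of them.\qed

\section{Concluding remarks}

The value $5/9$ is needed in two statements about graphs. Lemma \ref{giant} provides the connections and the absorbers, and Lemma \ref{degrees} provides the almost cover. The threshold $n/3$ in the definition of $G_c$ serves both purposes. It is high enough to place an edge in a giant, even after sampling, and low enough to retain the degrees that the greedy algorithm needs.

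It is conjectured in \cite{TWWY} that $\delta_{k-3}(H_i)\geq(5/8+o(1))\binom n3$ for all $i$ also forces a rainbow Hamilton cycle. The version for a single $k$-graph was proved in \cite{LSV}. To apply the present method, one would need analogues of these two lemmas for $3$-uniform links. We have not pursued this.

\end{document}
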